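\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks[4]

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eop}{\hfill$\square$\par\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Euclidean symmetry and reflection positivity\\[1mm]
at infinite noncommutativity}

\vskip 8mm
\textbf{Abstract}\vskip 3mm
\begin{minipage}{13cm}
Grosse and Wulkenhaar derived Euclidean invariance of the
$(\theta{\to}\infty)$-limit of self-dual $\phi^4_4$-theory on Moyal space,
together with a positivity criterion for its two-point function. We extend
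both results. For the functional integral itself, at fixed cut-off, every
limit of the free energy is Euclidean invariant and depends only on the
modulus of the Fourier transformed source. This holds for any oscillator
frequency, any stable polynomial interaction and any even dimension. For
$\phi^4$ with positive bare mass we prove convergence of all Schwinger
functions at every positive coupling. We then classify all reflection
positive hierarchies with this symmetry and a decaying two-point function.
Each of them continues to a Wightman theory. Under a Carleman condition they
are precisely the mixtures of generalised free fields. The Stieltjes
criterion thereby becomes a necessary and sufficient criterion for the whole
hierarchy.
\end{minipage}
\end{center}

\noindent
{\bf MSC2020:} 81T05, 81T08, 81T75, 60B20\\[1ex]
{\bf Keywords:} Moyal space, matrix models, Schwinger functions,
Osterwalder-Schrader axioms, generalised free fields

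\section{Previous work and summary of results}

Scalar $\phi^4$-theory on four-dimensional Moyal space becomes
renormalisable when a harmonic potential is added to the Laplacian
\cite{GW04}. We consider the corresponding action in any even dimension $d$,
\begin{align}
\mathcal{A}[\phi]=\int_{\R^d}dx\,\Big(\frac12\phi\big(-\Delta
+\Omega^2|2\Theta^{-1}x|^2\big)\phi+U_\star(\phi)\Big)\;.
\label{action}
\end{align}
Here $\Theta=\theta\Theta_0$, with $\Theta_0$ skew-symmetric and invertible.
The real polynomial $U$ has even degree $\geq4$ and positive leading
coefficient. It contains the mass term and is evaluated with the Moyal
product.

For $d=4$, $\Omega=1$ and the $\phi^4$-interaction, (\ref{action}) is a
matrix model whose planar correlation functions $G$ can be computed
\cite{GW12}. Grosse and Wulkenhaar \cite{GW13} obtained from them the
connected Schwinger functions of the limit $\theta\to\infty$. With $\hat
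f(p)=\int dx\,f(x)e^{\ii\langle p,x\rangle}$, the generating series of these
functions is \cite[Prop.~2]{GW13}
\begin{align}
\F[f]=\sum_{B\geq1}\frac1{B!}\sum_{n_1,\dots,n_B\geq1}\int
\prod_{\beta=1}^B\bigg(\frac{dp_\beta}{(2\pi)^d}
\Big(\frac{|\hat f(p_\beta)|^2}{2}\Big)^{n_\beta}\bigg)\,
g_{n_1\dots n_B}(p_1^2,\dots,p_B^2)\;.
\label{GWform}
\end{align}
The kernel $g_{n_1\dots n_B}$ is a positive multiple of
$G(a_1,\dots,a_1|\dots|a_B,\dots,a_B)$, where the $\beta^{\rm th}$ boundary
component has length $2n_\beta$ and $a_\beta$ is proportional to
$p_\beta^2$. The formula shows Euclidean invariance and the absence of
momentum transfer. Its derivation uses self-duality, the genus expansion and
an assumed Laplace-Fourier representation of $G$. The second result
\cite[Prop.~3]{GW13} is that the two-point function comes from a positive
Wightman function iff $G(a,a)$ is a Stieltjes function. Positivity of the
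full hierarchy was left open.

Later work stayed at $\Omega=1$. The Stieltjes property was tested
numerically in \cite{GW14} and proved for the cubic models in $d=4,6$ in
\cite{GSW}. Closed formulae for $G(a,b)$ were found for $d=2$ in \cite{PW}
and for $d=4$ in \cite{GHW}. The dominance of planar graphs at large $\theta$
is familiar from perturbation theory \cite{MRS,GuSo,BGI}.

We improve both results of \cite{GW13}.
\begin{enumerate}
\item Theorem~\ref{Thm:limit} establishes Euclidean invariance and the
absence of momentum transfer for the functional integral of (\ref{action}),
for all $\Omega$, $U$ and $d$, without any expansion.
\item Theorem~\ref{Thm:class} determines all reflection positive hierarchies
with these two properties and a decaying two-point function. It assumes no
representation by kernels, so that it applies however the cut-off is
removed. Theorem~\ref{Thm:G} is the resulting criterion for the functions
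$G$, which extends the Stieltjes criterion to all $N$-point functions.
\end{enumerate}

The second result is related to the characterisations of generalised free
fields by Greenberg \cite{Gre} and Baumann \cite{Bau}, which start from a
Wightman theory with unique vacuum. Here the vacuum is degenerate, and the
existence of a Wightman theory is part of the conclusion. For degenerate
vacua and their connection with moment problems see \cite{Bor,BY}.
Superpositions of free fields as solutions of the Osterwalder-Schrader axioms
are studied in \cite{GN}.

\section{Schwinger functions at arbitrary frequency}

Weyl quantisation maps $\phi$ to an operator $\Phi$ on $L^2(\R^{d/2})$ and
the coordinates to operators with $[\hat x_j,\hat x_k]=\ii\Theta_{jk}$. Let
$\Pi$ be the parity operator, $P:=2\Theta^{-1}\hat x$ and
$V:=\sqrt{\det(2\pi\Theta)}$. Then $\int dx\,\phi=V\Tr\Phi$. The operators
$[P_j,\Phi]$ and $\{P_j,\Phi\}$ correspond to $2\ii\partial_j\phi$ and
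$4(\Theta^{-1}x)_j\phi$, and by \cite{Gro}
\[
\phi(x)=2^{d/2}\Tr\big(\Phi\,e^{\ii\langle x,P\rangle}\Pi\big)\;.
\]
As cut-off we take the spectral projection $Q$ of $|P|^2$ onto
$[0,\Lambda^2]$, of rank $\mathcal N$, and impose $\Phi=Q\Phi Q$. For real
$f\in L^1(\R^d)$ we define the Hermitian $\mathcal N{\times}\mathcal
N$-matrices
\[
Y_j:=QP_jQ\;,\qquad R:=Q|P|^2Q-\sum_jY_j^2\geq0\;,\qquad
J_f:=2^{d/2}\!\int\! dx\,f(x)\,Qe^{\ii\langle x,P\rangle}\Pi Q\;.
\]
Their operator norms are at most $\Lambda$, $\Lambda^2$ and
$2^{d/2}\|f\|_{L^1}$. We have $\int dx\,f\phi=\Tr(J_f\Phi)$ and
$\mathcal A=V\Tr(\frac12\Phi K\Phi+U(\Phi))$, where
\begin{align}
K\Phi:=\frac14\sum_j\Big([Y_j,[Y_j,\Phi]]+\Omega^2\{Y_j,\{Y_j,\Phi\}\}\Big)
+\frac{1+\Omega^2}{4}\{R,\Phi\}\;.
\label{K}
\end{align}

\begin{Definition}
The free energy density of (\ref{action}) is
\begin{align}
\F_\theta[f]:=\frac1{V^2}\log\frac{\mathcal Z(Y,R,J_f)}{\mathcal Z(Y,R,0)}\;,
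\quad
\mathcal Z(Y,R,J):=\int\! d\Phi\;
e^{-V\Tr(\frac12\Phi K\Phi+U(\Phi)-J\Phi)}\;,
\end{align}
with integration over Hermitian matrices. The connected Schwinger functions
$S^c_N$ of a limit $\F$ of $\F_\theta$ are the symmetric forms in its Taylor
expansion $\sum_N\frac1{N!}S^c_N(f^{\otimes N})$. The full Schwinger
functions $S_N$ are those of $e^{\F}$.
\end{Definition}
Some comments are in order:
\begin{itemize}\itemsep0pt
\item The powers of $V$ and the cut-off are those of \cite{GW13}. As there,
$\theta\to\infty$ is taken at fixed $\Lambda$. We have dropped constant
factors in $\F$ and $f$, which do not affect the symmetries.
\item In \cite{GW13} the derivatives are taken before the limit. In the
situation of Theorem~\ref{Thm:limit}(b) both orders agree.
\item We write $\tr:=\mathcal N^{-1}\Tr$, $\|A\|_q:=(\tr|A|^q)^{1/q}$ and
$\|A\|$ for the operator norm. Constants $c$ do not depend on $\theta$,
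which is taken large.
\end{itemize}

Let $\mathbb B:=\{p\in\R^d:|p|\leq\Lambda\}$.

\begin{Theorem}\label{Thm:limit}
Fix $d,\Theta_0,\Omega,\Lambda$ and $U$.
\begin{enumerate}
\item[(a)] Every sequence $\theta\to\infty$ has a subsequence along which
$\F_\theta[f]$ converges for all real $f\in L^1$. Every such limit satisfies
\begin{align}
\F[f']=\F[f]\qquad\text{if }\ |\hat f'|=|\hat f\circ\gamma|\ \text{ on
$\mathbb B$ for some }\gamma\in O(d)\;.
\label{inv}
\end{align}
In particular, it is invariant under the full Euclidean group. For
$\Omega=1$ it depends only on the joint distribution of $|p|$ and $|\hat
f(p)|$ on $\mathbb B$.
\item[(b)] Let $U(t)=\frac{\mu^2}2t^2+\frac\lambda4t^4$ with arbitrary
$\mu^2,\lambda>0$. Then $\F_\theta$ and its directional derivatives of all
orders converge for $\theta\to\infty$, without passing to a subsequence. The
$S^c_N$ exist and are bounded functions on $\R^{dN}$.
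\end{enumerate}
\end{Theorem}

The proof starts from the limit distribution of the matrices $Y_j,J_f$. Let
$\mathfrak M$ be the algebra generated by $L^\infty(\mathbb B)$ and a
self-adjoint unitary $\sigma$ with $\sigma u(p)\sigma=u(-p)$. It is
isomorphic to the $2{\times}2$-matrices over $L^\infty$ of a half ball and
carries the trace $\tau(u+v\sigma):=|\mathbb B|^{-1}\int_{\mathbb B}u$.
Lemma~\ref{Lem:trace} in the Appendix shows that
\begin{align}
\frac{\mathcal N}V\to\frac{|\mathbb B|}{(4\pi)^d}\;,\qquad\|R\|_2\to0\;,\qquad
\tr w(Y_j,J_{f_i})\to\tau\big(w(p_j,2^{d/2}\hat f_i\sigma)\big)
\label{words}
\end{align}
for every word $w$. We also need a continuity property of $\mathcal Z$.

\begin{Lemma}\label{Lem:Lip}
Let $Y_j$, $R\geq0$ and $J$ range over Hermitian matrices with operator norm
below a fixed bound. Then the Gibbs measure of $\mathcal Z(Y,R,J)$ satisfies
$\langle\tr\Phi^4\rangle\leq c$, and $V^{-2}\log\mathcal Z$ is Lipschitz
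continuous for $\|\cdot\|_2$, uniformly in $\theta$.
\end{Lemma}
\emph{Proof.} Integration by parts gives $\langle\tr(\Phi K\Phi+\Phi
U'(\Phi)-J\Phi)\rangle=\mathcal N/V$. Since $\tr(\Phi K\Phi)\geq0$ and
$tU'(t)\geq c^{-1}t^4-c$, the first claim follows. By H\"older's inequality,
the exponents of $\mathcal Z(Y,R,J)$ and $\mathcal Z(Y',R',J')$ differ by at
most
\[
c\,V\mathcal N\Big(\sum_j\|Y_j-Y_j'\|_2+\|R-R'\|_2+\|J-J'\|_2\Big)
\big(1+\|\Phi\|_4^2\big)\;.
\]
By Jensen's inequality, the difference of the logarithms lies between the
expectations of the difference of the exponents in the two Gibbs
measures.\eop

\noindent
\emph{Proof of Theorem~\ref{Thm:limit}(a).} By Lemma~\ref{Lem:Lip} the
$\F_\theta$ are uniformly Lipschitz on bounded subsets of the separable space
$L^1$. This gives the subsequences.

Move all factors $\sigma$ in a word $w(p_j,\hat f\sigma)$ to the right. The
trace vanishes if their number is odd. If their number is $2r$, the trace is
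the mean over $\mathbb B$ of $|\hat f|^{2r}$ times a signed monomial in $p$
which depends only on $w$. Under the hypothesis of (\ref{inv}), the tuples
$(Y,J_f)$ and $(\gamma Y,J_{f'})$ therefore have the same limit distribution.
It is that of a tuple in $\mathfrak M$, which generates a hyperfinite von
Neumann algebra.

We now use the following fact \cite{Jung}. If two sequences of tuples of
Hermitian matrices of equal size converge in distribution to the same
generators of a hyperfinite algebra, then after unitary conjugation their
$\|\cdot\|_2$-distance tends to zero. Hence there are unitaries $u=u_\theta$
with
\[
\|u(\gamma Y)_ju^*-Y_j\|_2\to0\;,\qquad\|uJ_{f'}u^*-J_f\|_2\to0\;.
\]
Also $\|uRu^*-R\|_2\to0$. As (\ref{K}) is unchanged under $Y\mapsto\gamma Y$,
we have $\mathcal Z(Y,R,J_{f'})=\mathcal Z(u(\gamma Y)u^*,uRu^*,uJ_{f'}u^*)$.
Lemma~\ref{Lem:Lip} gives $\F_\theta[f']-\F_\theta[f]\to0$.

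For $\Omega=1$ one has $K\Phi=\frac12\{\sum_jY_j^2+R,\Phi\}$, and the same
argument applies to the pair $(\sum_jY_j^2,J_f)$.\eop

For part (b) we use the Langevin equation. This approach to convex matrix
models goes back to \cite{BS,GS}, and operator norm estimates of the
following type appear in \cite{DGS}.

\medskip\noindent
\emph{Proof of Theorem~\ref{Thm:limit}(b).}
\emph{Step 1: contractivity.} Call a linear map $L$ on matrices accretive if
$e^{-tL}$ is a contraction in operator norm for $t\geq0$. By the product
formula, accretive maps form a closed convex cone, and a continuous family
of them generates a contractive evolution. For Hermitian $Y$ and a centred
Gaussian variable $\xi$ of variance $2t$,
\[
e^{-t[Y,[Y,\cdot]]}A=\mathbb E\,e^{\ii\xi Y}Ae^{-\ii\xi Y}\;,\qquad
e^{-t\{Y,\{Y,\cdot\}\}}A=\mathbb E\,e^{\ii\xi Y}Ae^{\ii\xi Y}\;.
\]
Moreover, $e^{-t\{R,\cdot\}}A=e^{-tR}Ae^{-tR}$. Thus $K$ is accretive, and so
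is the derivative of $\Phi\mapsto\Phi^3$,
\[
H_\Phi A:=\Phi^2A+\Phi A\Phi+A\Phi^2
=\tfrac12\{\Phi,\{\Phi,A\}\}+\tfrac12\{\Phi^2,A\}\;.
\]

\emph{Step 2: uniform bounds.} Let $\mathsf B_t$ be Brownian motion on
Hermitian matrices with scalar product $\Tr$. The Gibbs measure with source
$J_f$ is stationary for
\begin{align}
d\Phi_t=-\big((K+\mu^2)\Phi_t+\lambda\Phi_t^3-J_f\big)dt
+\sqrt{2/V}\,d\mathsf B_t\;.
\label{Langevin}
\end{align}
We start at $\Phi_0=0$. The matrix
$\Xi_t:=\sqrt{2/V}\int_0^te^{-\mu^2(t-s)}d\mathsf B_s$ belongs to a Gaussian
unitary ensemble with entries of variance $\leq(V\mu^2)^{-1}$. Hence all
moments of $\|\Xi_t\|$ are bounded uniformly in $t$ and $\theta$. The
difference $\Psi:=\Phi-\Xi$ solves
\begin{align}
\dot\Psi=-\Big(K+\mu^2+\lambda\int_0^1\!dr\,H_{\Xi+r\Psi}\Big)\Psi
+J_f-K\Xi-\lambda\Xi^3\;.
\label{Psi}
\end{align}
By Step 1,
\begin{align}
\|\Psi_t\|\leq\int_0^tds\;e^{-\mu^2(t-s)}
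\big(\|J_f\|+c\|\Xi_s\|+\lambda\|\Xi_s\|^3\big)\;.
\label{Psibound}
\end{align}
A $k^{\rm th}$ directional derivative $\Phi^{(k)}$ with respect to $f$ solves
$\dot\Phi^{(k)}=-(K+\mu^2+\lambda H_\Phi)\Phi^{(k)}+I_k$. Here $I_1=J_h$ for
the direction $h$, and $I_k$ is for $k\geq2$ a sum of products of three
derivatives of order $<k$. Step 1 and the inequalities of Minkowski and
H\"older show inductively that all moments of $\|\Phi_t^{(k)}\|$ are bounded
uniformly in $t$ and $\theta$. This remains true for the supremum over $f$
and the directions in a bounded subset of $L^1$. Consequently, each derivative
of
\[
m_{\theta,t}[f;h]:=\frac{\mathcal N}V\,\mathbb E\tr(J_h\Phi_t)
\]
with respect to $f$ is uniformly bounded on bounded sets.

Compare $\Phi_t$ with the stationary solution driven by the same noise. Since
$K$ and $H_\Phi$ are positive for the scalar product $\tr$, the
$\|\cdot\|_2$-distance decreases at least like $e^{-\mu^2t}$.
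Lemma~\ref{Lem:Lip} bounds its initial mean, so that
\begin{align}
\big|m_{\theta,t}[f;h]-\partial_h\F_\theta[f]\big|\leq c\,e^{-\mu^2t}\;.
\label{relax}
\end{align}
Therefore each derivative of $\F_\theta$ is bounded on bounded subsets of
$L^1$, uniformly in $\theta$.

\emph{Step 3: convergence.} Fix $t,f,h$. By Doob's inequality,
$\sup_{s\leq t}\|\Xi_s\|$ has bounded mean. It is the supremum of a Gaussian
process of variance $\mathcal O(1/V)$. By Gaussian concentration there is a
constant $M$ such that the event $\sup_{s\leq t}\|\Xi_s\|\leq M$ has
probability tending to $1$.

On this event, (\ref{Psi}) is a polynomial differential equation with
bounded coefficients, and by (\ref{Psibound}) its solution stays in a fixed
ball. Divide $[0,t]$ into intervals so short that Picard iteration contracts
on a larger fixed ball. Their number does not depend on $\theta$. Given
$\epsilon>0$, a fixed number of iterations on each interval approximates
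$\Phi_t$ up to $\epsilon$ in operator norm on the event. The approximant is a
finite linear combination of time integrals of words in $\Xi_s,Y_j,R,J_f$,
and its form does not depend on $\theta$. By the moment bounds, the
complementary event contributes $o(1)$ to the mean error.

Wick's formula expresses the expected trace of such a word, multiplied by
$J_h$, as a polynomial in $\mathcal N/V$, $1/\mathcal N$ and traces of words
in $Y_j,R,J_f,J_h$. It converges by (\ref{words}). Thus $m_{\theta,t}[f;h]$
converges for $\theta\to\infty$, and by (\ref{relax}) so does
$\partial_h\F_\theta[f]$. The bounds of Step 2 and the Arzel\`a-Ascoli theorem
on finite-dimensional subspaces give convergence of $\F_\theta$ and all its
derivatives. They also give $|S^c_N(f_1\otimes\dots\otimes f_N)|\leq
c_N\prod_i\|f_i\|_{L^1}$, which means $S^c_N\in L^\infty$.\eop

The limit is not Gaussian in general. Step 2 applies equally to derivatives
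with respect to $\lambda\in[0,1]$, and $K$ acts on $\hat f\sigma$ in the limit
as multiplication by $p^2$. The quartic term of $\F$ is therefore
\[
-\frac{\lambda}{4\pi^d}\int_{\mathbb B}dp\;
\frac{|\hat f(p)|^4}{(p^2+\mu^2)^4}+\mathcal O(\lambda^2)\;.
\]

The absence of momentum transfer has a simple form in position space.

\begin{Corollary}\label{Cor:shift}
Let $\F$ be a limit in Theorem~\ref{Thm:limit} whose Schwinger functions
exist as tempered distributions, or a series of the form (\ref{GWform}). Then
for all $a\in\R^d$
\begin{align}
\sum_{i=1}^NS_N(x_1,\dots,x_i+a,\dots,x_N)
=\sum_{i=1}^NS_N(x_1,\dots,x_i-a,\dots,x_N)\;.
\label{shift}
\end{align}
\end{Corollary}
\emph{Proof.} The map $\hat f\mapsto e^{2\ii\epsilon\sin\langle
a,p\rangle}\hat f$ preserves real Schwartz functions and leaves
$S_N(f^{\otimes N})$ unchanged. Differentiate at $\epsilon=0$ and
polarise.\eop

\section{Reflection positivity and continuation to Minkowski space}

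In this section $d\geq2$ is arbitrary.

\begin{Definition}
A hierarchy $(S_N)_{N\geq0}$ with $S_0=1$ is admissible if
\begin{itemize}\itemsep0pt
\item each $S_N$ is a real, symmetric, continuous functional on the Schwartz
functions which vanish to all orders at coinciding points, and is invariant
under $\R^d\rtimes O(d)$,
\item (\ref{shift}) holds wherever the configuration and all its shifts
consist of distinct points,
\item $S_2(f\otimes f'(\cdot-a))\to0$ for $|a|\to\infty$ and $f,f'\in
C_c^\infty$.
\end{itemize}
\end{Definition}

Put $\R_+:=[0,\infty)$, and let $C_s(r)$ be the kernel of $(-\Delta+s)^{-1}$
at distance $r$. For $d=2$ we set $C_0:=\infty$.

\begin{Theorem}\label{Thm:class}
For an admissible hierarchy the following are equivalent.
\begin{enumerate}
\item[(i)] It is reflection positive in the sense of \cite{OS1}.
\item[(ii)] It is the Euclidean continuation of tempered distributions which
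satisfy all Wightman axioms except possibly clustering.
\item[(iii)] $S_N=0$ for odd $N$, and there are symmetric positive measures
$\rho_n$ on $\R_+^n$, with $\rho_0=1$, such that
\begin{align}
S_{2n}(x_1,\dots,x_{2n})=\sum_{\text{\rm pairings }\{i_k,j_k\}}
\int d\rho_n(s)\prod_{k=1}^nC_{s_k}(|x_{i_k}-x_{j_k}|)
\label{Wick}
\end{align}
and, as measures on $\R_+^n$,
\begin{align}
\sum_{k,l\geq0}\int F_k(s')F_l(s'')\,\rho_{n+k+l}(\,\cdot\,,ds',ds'')\geq0
\label{P}
\end{align}
for all $n\geq0$ and all finite sequences of real $F_k\in C_c(\R_+^k)$.
\end{enumerate}
If $\sum_n(\int w^{\otimes n}d\rho_n)^{-1/2n}=\infty$ for some continuous
$w>0$, then (\ref{P}) holds iff $\rho_n=\mathbb E\,\rho^{\otimes n}$ for a
random positive measure $\rho$ on $\R_+$. In this case (\ref{Wick}) is a
mixture of generalised free fields.
\end{Theorem}

Assume (i). Then the $S_N$ are real analytic at non-coinciding points
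\cite{Gla,OS2}. This fact needs neither clustering nor the linear growth
condition, and its proof does not depend on $d$. We may thus regard the
hierarchy as a function $S(X)$ of finite subsets $X\subset\R^d$.

Let $\mathcal C$ be the cone of real, continuous, Euclidean invariant
functions of finite subsets, not necessarily normalised, with two further
properties:
\begin{enumerate}
\item[(C1)] For any hyperplane reflection $\vartheta$, the kernel
$S(\vartheta X\cup X')$ is positive semidefinite on subsets of an open
half-space bounded by the mirror.
\item[(C2)] $S(X\cup(Z+te))$ stays bounded for $t\to\infty$, for all $X,Z$
and unit vectors $e$.
\end{enumerate}
For a mirror with inner normal $e$, (C1) provides a Hilbert space spanned by
vectors $[X]$ which depend continuously on $X$. By the iterated Schwarz
inequality, (C2) is equivalent to $T_t[X]:=[X+te]$ defining a self-adjoint
contraction semigroup. For our hierarchy contractivity is known on smeared
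vectors \cite{OS1} and extends by continuity. Hence $S\in\mathcal C$. We write
$E$ for the projection which is the strong limit of $T_t$.

The first lemma describes clusters at infinity. Its rotation invariance
statement is a Euclidean counterpart of a theorem of Borchers \cite{Bor}.

\begin{Lemma}\label{Lem:infty}
Let $S\in\mathcal C$.
\begin{enumerate}
\item[(a)] The limit $S(X|Z):=\lim_{t\to\infty}S(X\cup(Z+te))$ exists and
does not depend on $e$. It is continuous, symmetric in $X,Z$, and invariant
under proper Euclidean motions of $Z$ alone.
\item[(b)] For orthogonal unit vectors $e,e'$,
\[
\lim_{t\to\infty}S(X\cup(Z+te)|W)=\lim_{t\to\infty}S(X\cup(W-te')|Z)\;.
\]
\item[(c)] The formula $(D_rS)(X):=S(X|\{z,z'\})$, with $|z-z'|=r>0$, defines
commuting maps $D_r:\mathcal C\to\mathcal C$.
\end{enumerate}
\end{Lemma}
\emph{Proof.} (a) Fix $e$ and shift $X,Z$ along $e$ to opposite sides of the
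mirror. The limit is $\langle[\vartheta X],E[Z]\rangle$, and it is locally
uniform in $X,Z$. For $b\perp e$ choose rotations $\gamma_t\to1$ with
$\gamma_t(te+b)=|te+b|e$. Then
\[
S(X\cup(Z+b+te))=S\big(\gamma_tX\cup(\gamma_tZ+|te+b|e)\big)
\]
has the same limit as for $b=0$. Thus the unitary translations $u_b$ parallel
to the mirror satisfy $u_bE=E$, and $u_bT_t\to E$ strongly, uniformly in $b$.
Every direction at an acute angle with $e$ therefore gives the same limit.
Since the sphere is connected, so does every direction. The change
$e\mapsto-e$ gives the symmetry.

The kernel $q(X,Z):=S(\vartheta X|Z)$ is positive semidefinite on all finite
sets. Let $\gamma_\varphi$ be the rotations about a point of the mirror in a
plane which contains $e$. From
$\vartheta\gamma_\varphi=\gamma_{-\varphi}\vartheta$ we get
$q(\gamma_\varphi Z,\gamma_{\varphi'}Z)=\psi(\varphi+\varphi')$ with a
continuous periodic function $\psi$. The squared $q$-distance between
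$\gamma_\varphi Z$ and $\gamma_{\varphi'}Z$ is
\[
\psi(2\varphi)-2\psi(\varphi+\varphi')+\psi(2\varphi')\geq0\;.
\]
So $\psi$ is convex and periodic, hence constant, and the distance vanishes.
These rotations generate $SO(d)$.

(b) Take a mirror with inner normal $e'$ which has $X,Z$ on its positive
side. We may assume $W$ on the negative side. The vectors
$v_t:=[X\cup(Z+te)]$ are bounded by (C2), and
$\langle[X'],v_t\rangle\to S(\vartheta X'\cup X|Z)$ for every $X'$. Hence they
have a weak limit $v$. Both sides of (b) equal $\langle E[\vartheta
W],v\rangle$.

(c) By (a), $D_rS$ is well defined, continuous and Euclidean invariant. For
(C1) choose $z'=\vartheta z$ and send the pair to infinity parallel to the
mirror. Property (C2) and commutativity follow from (b).\eop

Let $\mathcal C_0$ consist of those $S\in\mathcal C$ which satisfy
(\ref{shift}) and $S(X|\{x\})=0$ for all $X,x$. By the Schwarz inequality for
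$q$, the last condition is equivalent to decay of the two-point function. Our
hierarchy thus belongs to $\mathcal C_0$. The next lemma is the key step.

\begin{Lemma}\label{Lem:Wick}
The maps $D_r$ preserve $\mathcal C_0$. If $S\in\mathcal C_0$ and $x$ is a
vertex of the convex hull of $X$, then
\begin{align}
S(X)=\sum_{y\in X\setminus\{x\}}(D_{|x-y|}S)(X\setminus\{x,y\})\;.
\label{rec}
\end{align}
\end{Lemma}
\emph{Proof.} Lemma~\ref{Lem:infty}(b) with $Z=\{x\}$ and a pair $W$ gives
$(D_rS)(X|\{x\})=0$. Next, apply (\ref{shift}) to $X\cup(\{z,z'\}+te)$ with
$z-z'\perp a$ and let $t\to\infty$. The terms in which $z$ or $z'$ is shifted
cancel, because all four shifted pairs have equal length. What remains is
(\ref{shift}) for $D_rS$.

Choose $e'$ such that $x$ is the only maximum of $\langle\cdot,e'\rangle$ on
$X$, and choose $e\perp e'$. Put $X':=X\setminus\{x\}$ and
$X_y:=X\setminus\{x,y\}$. For large $t$, identity (\ref{shift}) with $a=te$
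applies to the configuration $X'\cup\{x+te\}$. It reads
\begin{align*}
S(X)=S(X'\cup\{x+2te\})&+\sum_{y\in X'}S(X_y\cup\{x+te,y+te\})\\
&-\sum_{y\in X'}S(X_y\cup\{x+te,y-te\})\;.
\end{align*}
The first term tends to zero, and the first sum tends to the right-hand side
of (\ref{rec}).

For the second sum take a mirror $\vartheta$ with inner normal $e$ and with
$X$ on its positive side. The summands are $\langle[\{\vartheta
y+te\}],[X_y\cup\{x+te\}]\rangle$. The first vector tends to zero in norm. The
second has squared norm $S(A\cup Z_t)$, where $A:=X_y\cup\vartheta X_y$ and
$Z_t:=\{x+te,\vartheta x-te\}$. By the choice of $e'$, a fixed mirror
$\vartheta'$ with normal $e'$ separates $A$ from all $Z_t$. Hence
\[
S(A\cup Z_t)^2\leq S(A\cup\vartheta'A)\,S(Z_t\cup\vartheta'Z_t)\;.
\]
The set $Z_t\cup\vartheta'Z_t$ consists of two rigid pairs which move apart,
so the right-hand side is bounded by (C2). The second sum thus tends to
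zero.\eop

\noindent
\emph{Proof of Theorem~\ref{Thm:class}.} (i)$\Rightarrow$(iii). Put
$\kappa_n(r_1,\dots,r_n):=(D_{r_1}\cdots D_{r_n}S)(\emptyset)$. Iteration of
(\ref{rec}) shows that the odd functions vanish and that $S_{2n}$ is the sum
over pairings of $\kappa_n$, evaluated at the lengths of the pairs.

The function $\kappa_n$ is symmetric. In each variable it is the two-point
function of an element of $\mathcal C_0$. It is therefore non-negative,
continuous and decreasing to zero in each variable, and so jointly
continuous. Test $S_{2n}$ with non-negative bumps of integral $1$ and radius
$\epsilon/10$, arranged in $n$ separate pairs of length $\epsilon/2$. All
pairings contribute non-negatively, and temperedness gives
\begin{align}
\kappa_n(\epsilon,\dots,\epsilon)\leq c_n\epsilon^{-M_n}\qquad
(0<\epsilon\leq1)\;.
\label{temp}
\end{align}

Take a mirror through $0$ with inner normal $e$, and $e'\perp e$. For each
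$\alpha$ in a finite index set choose $n$ points $y^\alpha_i$ on the positive
side and a tuple $r^\alpha$ of $k_\alpha\geq0$ lengths. Let
\[
X_\alpha(t):=\{y^\alpha_i+ite'\}_{i=1}^n\cup
\bigcup_{j=1}^{k_\alpha}\{jte,\;jte+r^\alpha_je'\}\;.
\]
For $t\to\infty$ the distances within $\vartheta X_\alpha(t)\cup X_\beta(t)$
stay away from zero, and only one pairing keeps all its lengths bounded.
Hence (C1) implies that the matrix
\begin{align}
\Big(\kappa_{n+k_\alpha+k_\beta}\big(|\vartheta y^\alpha_1-y^\beta_1|,\dots,
|\vartheta y^\alpha_n-y^\beta_n|,r^\alpha,r^\beta\big)\Big)_{\alpha,\beta}
\label{kernel}
\end{align}
is positive semidefinite. The case $k_\alpha=0$ and Lemma~\ref{Lem:KL} in the
Appendix give $\kappa_n(r)=\int d\rho_n(s)\prod_kC_{s_k}(r_k)$. This proves
(\ref{Wick}).

Now let each $F_k$ be a linear combination of products $\prod_jC_{s_j}(r_j)$,
and integrate $\prod_iC_{s_i}(r_i)$ against the measure in (\ref{P}). By
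(\ref{kernel}) the result satisfies the hypotheses of Lemma~\ref{Lem:KL}. The
uniqueness statement of that lemma gives (\ref{P}) for these $F_k$.

The functions $s\mapsto C_s(r)/C_s(1)$ with $r>1$ span a dense subspace of
$C_0(\R_+)$, because an annihilating measure vanishes by the same uniqueness.
(For $d=2$ the ratio is $1$ at $s=0$, and $r\to\infty$ first excludes an atom
there.) Any $F_k\in C_c$ can thus be approximated with error at most
$\epsilon\prod_jC_{s_j}(1)$. This weight is integrable, and (\ref{P})
follows.

(iii)$\Rightarrow$(ii). The bound (\ref{temp}) follows from (\ref{Wick}) as
before. For $s\leq\epsilon^{-2}$ we have
$C_s(\epsilon)\geq\max(C_1(1),C_s(1))$, so the measure
$\prod_k(1+C_{s_k}(1))\,d\rho_n$ is tempered. Replace each $C_s$ in
(\ref{Wick}) by the free Wightman function $\Delta^+_s(x_i-x_j)$, $i<j$. This
defines tempered distributions $\mathcal W_N$ with Euclidean continuation
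$S_N$. They inherit Poincar\'e invariance, hermiticity, the spectral condition
and locality from the free field.

For positivity, sort the pairings in $\sum_{M,N}\mathcal
W_{M+N}(f_M^*\otimes f_N)$ by the numbers $k,l$ of pairs inside $f_M^*,f_N$
and the number $n$ of pairs which join them. The result is
\[
\sum_nn!\sum_{k,l}\int\! d\rho_{n+k+l}(s,s',s'')\int\prod_{i=1}^n
\frac{(2\pi)^{1-d}\,d\vec p_i}{2\sqrt{s_i+|\vec p_i|^2}}\;
\overline{F_{n,k}(\vec p,s;s')}\,F_{n,l}(\vec p,s;s'')\;.
\]
Here $F_{n,l}$ arises from $f_{n+2l}$ by contracting $l$ pairs in all ways,
Fourier transforming the other variables to the mass shells $s_i$, and
symmetrising. For fixed $n$ and $\vec p$, truncate these functions and
approximate them by step functions in $s$. Then (\ref{P}), applied to real and
imaginary parts, shows that the sum over $k,l$ is non-negative.

(ii)$\Rightarrow$(i) is proved in \cite{OS1}, without use of clustering.

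It remains to prove the last statement. Moments of a random positive measure
clearly satisfy (\ref{P}). Conversely, fix non-negative $h_1,\dots,h_m\in
C_c(\R_+)$. Define a functional $L$ on $\R[y_1,\dots,y_m]$ by
\[
L(y_{i_1}^2\cdots y_{i_n}^2):=\int h_{i_1}\otimes\dots\otimes h_{i_n}\,d\rho_n
\]
and by zero on all other monomials. By (\ref{P}) it is non-negative on
squares, and by hypothesis $\sum_nL(y_i^{2n})^{-1/2n}=\infty$ for each $i$.
Nussbaum's theorem \cite{Nus} states that a functional with these two
properties is represented by a unique positive measure.

Uniqueness makes these measures consistent. Kolmogorov's theorem gives random
variables $\rho(h_i):=y_i^2$, for $h_i$ in the positive cone of a countable
dense rational vector lattice in $C_c(\R_+)$. They are almost surely
additive, since $\rho(h+h')-\rho(h)-\rho(h')$ has second moment zero. By the
Riesz theorem they define a random measure, and its moments are the
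$\rho_n$.\eop

We return to the functions (\ref{GWform}). For $\mathbf n=(n_1,\dots,n_B)$ let
$h_{\mathbf n}$ be the sum, over all partitions of $\{1,\dots,B\}$, of the
product of the kernels $g$ of the blocks. Then $e^{\F}-1$ is given by
(\ref{GWform}) with $h$ in place of $g$.

\begin{Theorem}\label{Thm:G}
Let the kernels in (\ref{GWform}) be real, continuous and vanishing at
infinity. The hierarchy is reflection positive, or equivalently continues to
a Wightman theory, iff both of the following conditions hold.
\begin{enumerate}
\item[(a)] $g_{\mathbf n}=0$ whenever some $n_\beta\geq2$.
\item[(b)] For every $B$ and all $u_\beta>0$,
\begin{align}
h_{1\dots1}(u_1,\dots,u_B)=\int\frac{d\rho_B(s)}{(u_1+s_1)\cdots(u_B+s_B)}\;,
\label{Stieltjes}
\end{align}
with positive measures $\rho_B$ which satisfy (\ref{P}).
\end{enumerate}
If $h_{1\dots1}(1,\dots,1)\leq M^B(2B)!$ for some $M$, then (b) means that the
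$g_{1\dots1}$ are the cumulants of a random Stieltjes function. Condition (a)
for $B=1$ is necessary, almost everywhere, also if the kernels are only
measurable and polynomially bounded.
\end{Theorem}
For $B=1$, formula (\ref{Stieltjes}) is the criterion of \cite{GW13}.

\medskip\noindent
\emph{Proof.} The hierarchy is admissible by Corollary~\ref{Cor:shift} and the
Riemann-Lebesgue lemma. Sufficiency and the statement on cumulants follow from
Theorem~\ref{Thm:class}, with $w(s)=(1+s)^{-1}$.

Assume reflection positivity. By (\ref{GWform}), $S_N$ is a sum over all
partitions of $\{1,\dots,N\}$ into blocks, each split into two halves of
$n_\beta$ points. The corresponding term is a positive multiple of the
inverse Fourier transform $\check h_{\mathbf n}(\ell_1(x),\dots,\ell_B(x))$.
Here $\ell_\beta(x)$ is the sum of the $x_i$ over one half of the block minus
the sum over the other half. For pairings the multiple is $1$.

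Suppose that some $h_{\mathbf n}$ with an entry $n_\beta\geq2$ is non-zero.
Take $B$ minimal and fix a split partition of this type. Choose $v$ generic in
the subspace $\ell_1(v)=\dots=\ell_B(v)=0$. Then $v_i=v_j$ only if $\{i,j\}$
is a block. Test $S_N$ with $\bigotimes_if_i(\cdot-tv_i)$, where the $f_i\in
C_c^\infty$ have disjoint supports within each block of size two, and let
$t\to\infty$.

In (\ref{Wick}) every pairing contains a pair of diverging length, so the
limit is zero. In (\ref{GWform}) the Riemann-Lebesgue lemma removes every term
whose linear forms are not all combinations of the $\ell_\beta$. The blocks of
a remaining term are unions of the given blocks. By minimality only the given
term is left. Therefore $\check h_{\mathbf n}$ vanishes wherever
$\ell_\beta\neq0$ for all $\beta$ with $n_\beta=1$. For $B=1$ this already
gives $g_{\mathbf n}=h_{\mathbf n}=0$, and only polynomial bounds were used.

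In general, let $\chi\in C_c^\infty$ be radially decreasing and equal to $1$
near $0$. For a Schwartz function $w$, the Fourier transform of
$w\,\chi(\cdot/\epsilon)$ is bounded in $L^1$ and tends to zero uniformly for
$\epsilon\to0$. As $h_{\mathbf n}$ vanishes at infinity,
\begin{align}
\check h_{\mathbf n}\Big(\bigotimes_\beta w_\beta\Big)=\lim_{\epsilon\to0}
\check h_{\mathbf n}\Big(\bigotimes_\beta w_\beta\,
\big(1-\chi(\cdot/\epsilon)\big)\Big)\;.
\label{contact}
\end{align}
Hence $h_{\mathbf n}=0$, a contradiction. Induction on $B$ turns this
statement on $h$ into (a).

The same limit for a pairing gives $\check
h_{1\dots1}=\kappa_B(|\ell_1|,\dots,|\ell_B|)$ where all $\ell_\beta\neq0$. By
(\ref{contact}) and monotone convergence, both sides agree on products of heat
kernels. Uniqueness of the Laplace transform in the variables $p_\beta^2$
yields (\ref{Stieltjes}).\eop

\section{Interpretation}

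Euclidean invariance at $\theta=\infty$ depends neither on self-duality nor on
solvability. In the limit the $P_j$ commute, and the source $\hat f\sigma$
only connects the momenta $p$ and $-p$. A unitary change of the matrix basis
absorbs its phase. Translations are the special case in which this phase is
linear in $p$.

The same mechanism prevents interaction. Euclidean invariance and
(\ref{shift}) survive rescalings of the field and of $\F$, analytic
continuation in the parameters, and limits at non-coinciding points. This
includes $\Lambda\to\infty$ with any choice of bare parameters. Hence:

\begin{Corollary}
Let a real tempered hierarchy with decaying two-point function arise by these
operations from $(\theta{\to}\infty)$-limits of (\ref{action}), for any $d$,
$\Omega$ and $U$. If it is reflection positive, then it has the form
(\ref{Wick}). If it also clusters, then it is a generalised free field.
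\end{Corollary}
\emph{Proof.} The hierarchy is admissible, so Theorem~\ref{Thm:class} applies.
Clustering means $D_rS=\kappa_1(r)S$, so that $\kappa_n=\kappa_1^{\otimes
n}$.\eop

It was suggested in \cite{GW13} that the pure phases of the degenerate vacuum
describe non-trivial topological sectors. Under the Carleman condition we find
that, in a positive theory, they are generalised free fields which differ only
in their K\"all\'en-Lehmann measure.

For self-dual quartic models, Theorem~\ref{Thm:G}(a) gives a test which needs
only the two-point function. The formula for the four-point function in
\cite{GW12}, in the conventions of \cite[\S2]{PW}, reduces on the diagonal to
\begin{align}
G(a,a,a,a)=-\lambda\,G(a,a)^2\,\partial_a\partial_b\log G(a,b)\big|_{b=a}\;.
\label{G4}
\end{align}
This must vanish identically. We apply the test to the two-dimensional model,
which was conjectured in \cite[\S3]{GW13} to define a Wightman theory for
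either sign of $\lambda$.

\begin{Corollary}
For $d=2$ and $0\neq\lambda>-1/\log4$, the hierarchy (\ref{GWform}) associated
with the solution of \cite{PW} is not reflection positive, whatever
polynomially bounded kernels it has for $B\geq2$.
\end{Corollary}
\emph{Proof.} By \cite[Thm.~1]{PW}, for large $a,b$,
\begin{align*}
G(a,b)&=\frac{(1+a+b)\,e^{N_\lambda(a,b)}}{(a+\omega(b))(b+\omega(a))}\;,\\
N_\lambda(a,b)&=\int_\R\frac{dt}{2\pi\ii}
\log\Big(1-\frac{\lambda\log(\frac12-\ii t)}{a+\frac12+\ii t}\Big)\,
\partial_t\log\Big(1-\frac{\lambda\log(\frac12+\ii t)}{b+\frac12-\ii t}\Big)\;,
\end{align*}
where $\omega(a)\sim a$ solves $\omega+\lambda\log\omega=1+a$. For complex
$\alpha,\beta$ near $1$ one has $N_\lambda(a\alpha,a\beta)=\mathcal
O(a^{-2}\log^2a)$. Thus $aG(a\alpha,a\beta)\to(\alpha+\beta)^{-1}$ uniformly,
and hence with all derivatives. By (\ref{G4}),
$a^4G(a,a,a,a)\to-\lambda/16\neq0$.\eop

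Two existence questions are not settled here. Outside the case of
Theorem~\ref{Thm:limit}(b) we obtain $\F$ only along subsequences, and we do
not prove that it is smooth. We also do not construct the limit
$\Lambda\to\infty$ for $\Omega\neq1$. Theorem~\ref{Thm:class} does not depend
on either question.

\appendix

\section{Traces of oscillator words}

\begin{Lemma}\label{Lem:trace}
The limits (\ref{words}) hold for all real $f_i\in L^1(\R^d)$.
\end{Lemma}
\emph{Proof.} After an orthogonal change of coordinates, $\Theta$ consists of
$2{\times}2$-blocks with parameters $\theta_k>0$ proportional to $\theta$, and
$P_{2k-1}\pm\ii P_{2k}$ are $\sqrt{8/\theta_k}$ times ladder operators. In the
oscillator basis $|m\rangle$, $m\in\mathbb N^{d/2}$, we have
$|P|^2=\sum_k\frac8{\theta_k}(m_k+\frac12)$ and $\Pi=(-1)^{\sum_km_k}$.

Let $w$ be a word in the $P_j$. Normal ordering shows that $\langle
m|w(P)|m\rangle$ equals, up to $\mathcal O(1/\theta)$, the mean of the monomial
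$w(p)$ over the torus $p_{2k-1}^2+p_{2k}^2=8m_k/\theta_k$. This is uniform
below the cut-off. The sum over $m$ is a Riemann sum, and with the sign $\Pi$
neighbouring terms cancel. Hence
\[
\frac1V\Tr(Qw(P))\to\int_{\mathbb B}\frac{dp}{(4\pi)^d}\,w(p)\;,\qquad
\frac1V\Tr(Qw(P)\Pi)\to0\;.
\]
The matrix $Qw(P)Q-w(Y)$ has bounded norm. It annihilates all $|m\rangle$
whose distance from the cut-off exceeds the length of $w$, so its rank is
$o(V)$ and its $\|\cdot\|_2$-norm tends to zero. This proves $\|R\|_2\to0$.
Together with $\Pi Y_j\Pi=-Y_j$, it also proves that $(Y,\Pi)$ converges in
distribution to $(p,\sigma)$.

Finally, $\|\langle x,P\rangle^rQ\|\leq(c|x|)^r\sqrt{r!}$. The exponential
series in $J_f$ therefore converges in operator norm, uniformly in $\theta$,
if $f$ has compact support. This gives the claim for such $f$. The general
case follows from $\|J_f\|\leq2^{d/2}\|f\|_{L^1}$.\eop

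\section{K\"all\'en-Lehmann representation in several variables}

\begin{Lemma}\label{Lem:KL}
Let $\kappa$ be continuous on $(0,\infty)^n$, bounded by
$c(1+\sum_ir_i^{-M})$, and let it tend to zero at infinity in each variable.
Assume that $\kappa(|\vartheta y_1-y_1'|,\dots,|\vartheta y_n-y_n'|)$ is a
positive semidefinite kernel on $n$-tuples in a half-space. Then
$\kappa(r)=\int d\rho(s)\prod_iC_{s_i}(r_i)$ for a positive measure $\rho$ on
$\R_+^n$. A signed measure for which this integral converges absolutely for all
$r_i>1$ is determined by these values.
\end{Lemma}
\emph{Proof.} For $x^0>0$, the function $C_s(|x|)$ is the Fourier-Laplace
transform of the invariant measure on the mass shell $s$. Different shells are
disjoint, so uniqueness follows from that of the Fourier-Laplace transform.

For $n=1$, existence is the usual representation. By \cite{OS1} and the
spectral theorem, $\kappa(|x|)$ is the Fourier-Laplace transform of a positive,
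tempered, Lorentz invariant measure on the forward cone. Such a measure is a
superposition of mass shells and an atom at $0$ \cite[Thm.~IX.33]{RS}. The
decay of $\kappa$ excludes the atom.

For $n>1$ write $\kappa(r_1,r')=\int d\nu_{r'}(s)\,C_s(r_1)$. Given finitely
many $(n{-}1)$-tuples $y^\alpha$, put $r'_{\alpha\beta}:=(|\vartheta
y_i^\alpha-y_i^\beta|)_{i\geq2}$. The case $n=1$ applies to $\sum c_\alpha
c_\beta\,\kappa(\cdot,r'_{\alpha\beta})$, and uniqueness gives $\sum c_\alpha
c_\beta\,\nu_{r'_{\alpha\beta}}\geq0$.

Let $A$ be a bounded Borel set, and choose $c_A>0$ with $c_AC_s(1)\geq1$ on
$A$. Then both $\nu_{r'}(A)$ and $c_A\kappa(1,r')-\nu_{r'}(A)$ define positive
semidefinite kernels. Hence $r'\mapsto\nu_{r'}(A)$ inherits continuity, the
bound and the decay from $\kappa$. By induction it is represented by a
positive measure $\rho_A$ on $\R_+^{n-1}$. By uniqueness $\rho_A$ is countably
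additive in $A$. This positive bimeasure extends to the required measure on
$\R_+^n$.\eop

\begin{thebibliography}{99}\small\itemsep0pt

\bibitem{GW04} H.~Grosse and R.~Wulkenhaar, ``Renormalisation of
$\phi^4$-theory on noncommutative $\R^4$ in the matrix base,'' Commun.\ Math.\
Phys.\ {\bf 256} (2005) 305.

\bibitem{GW12} H.~Grosse and R.~Wulkenhaar, ``Self-dual noncommutative
$\phi^4$-theory in four dimensions is a non-perturbatively solvable and
non-trivial quantum field theory,'' arXiv:1205.0465.

\bibitem{GW13} H.~Grosse and R.~Wulkenhaar, ``Solvable limits of a 4D
noncommutative QFT,'' arXiv:1306.2816.

\bibitem{GW14} H.~Grosse and R.~Wulkenhaar, ``Solvable 4D noncommutative QFT:
phase transitions and quest for reflection positivity,'' arXiv:1406.7755.

\bibitem{GSW} H.~Grosse, A.~Sako and R.~Wulkenhaar, ``The $\Phi^3_4$ and
$\Phi^3_6$ matricial QFT models have reflection positive two-point
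function,'' arXiv:1612.07584.

\bibitem{PW} E.~Panzer and R.~Wulkenhaar, ``Lambert-W solves the
noncommutative $\Phi^4$-model,'' arXiv:1807.02945.

\bibitem{GHW} H.~Grosse, A.~Hock and R.~Wulkenhaar, ``Solution of the
self-dual $\Phi^4$ QFT-model on four-dimensional Moyal space,''
arXiv:1908.04543.

\bibitem{MRS} S.~Minwalla, M.~Van Raamsdonk and N.~Seiberg, ``Noncommutative
perturbative dynamics,'' hep-th/9912072.

\bibitem{GuSo} S.~S.~Gubser and S.~L.~Sondhi, ``Phase structure of
non-commutative scalar field theories,'' hep-th/0006119.

\bibitem{BGI} C.~Becchi, S.~Giusto and C.~Imbimbo, ``The renormalization of
non-commutative field theories in the limit of large non-commutativity,''
Nucl.\ Phys.\ B {\bf 664} (2003) 371.

\bibitem{Gre} O.~W.~Greenberg, ``Heisenberg fields which vanish on domains of
momentum space,'' J.\ Math.\ Phys.\ {\bf 3} (1962) 859.

\bibitem{Bau} K.~Baumann, ``When is a field theory a generalized free
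field?,'' Commun.\ Math.\ Phys.\ {\bf 43} (1975) 221.

\bibitem{Bor} H.-J.~Borchers, ``On structure of the algebra of field
operators,'' Nuovo Cim.\ {\bf 24} (1962) 214.

\bibitem{BY} H.-J.~Borchers and J.~Yngvason, ``On the algebra of field
operators. The weak commutant and integral decompositions of states,''
Commun.\ Math.\ Phys.\ {\bf 42} (1975) 231.

\bibitem{GN} M.~Grothaus and A.~Nonnenmacher, ``Construction of non-trivial
relativistic quantum fields in arbitrary space-time dimension via
superposition of free fields,'' arXiv:2103.11473.

\bibitem{Gro} A.~Grossmann, ``Parity operator and quantization of
$\delta$-functions,'' Commun.\ Math.\ Phys.\ {\bf 48} (1976) 191.

\bibitem{Jung} K.~Jung, ``Amenability, tubularity, and embeddings into
$\mathcal R^\omega$,'' Math.\ Ann.\ {\bf 338} (2007) 241, math/0506108.

\bibitem{BS} P.~Biane and R.~Speicher, ``Free diffusions, free entropy and
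free Fisher information,'' Ann.\ Inst.\ H.\ Poincar\'e Probab.\ Statist.\
{\bf 37} (2001) 581.

\bibitem{GS} A.~Guionnet and D.~Shlyakhtenko, ``Free diffusions and matrix
models with strictly convex interaction,'' Geom.\ Funct.\ Anal.\ {\bf 18}
(2009) 1875.

\bibitem{DGS} Y.~Dabrowski, A.~Guionnet and D.~Shlyakhtenko, ``Free transport
for convex potentials,'' arXiv:1701.00132.

\bibitem{OS1} K.~Osterwalder and R.~Schrader, ``Axioms for Euclidean Green's
functions,'' Commun.\ Math.\ Phys.\ {\bf 31} (1973) 83.

\bibitem{Gla} V.~Glaser, ``On the equivalence of the Euclidean and Wightman
formulation of field theory,'' Commun.\ Math.\ Phys.\ {\bf 37} (1974) 257.

\bibitem{OS2} K.~Osterwalder and R.~Schrader, ``Axioms for Euclidean Green's
functions II,'' Commun.\ Math.\ Phys.\ {\bf 42} (1975) 281.

\bibitem{Nus} A.~E.~Nussbaum, ``Quasi-analytic vectors,'' Ark.\ Mat.\ {\bf 6}
(1965) 179.

\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical
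Physics II}, Academic Press, 1975.

\end{thebibliography}

\end{document}
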